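\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A universal law for the number and heights of random-laser spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the joint distribution of the number and the heights of the spikes of a steady-state random laser with speckle modes. Spatial hole burning is kept to all orders, and the overlaps between modes are not averaged. In the limit of many spikes the power is divided like the pieces of a stick broken at random points. This law contains no property of the sample or of the pump. The number of spikes follows an explicit law that does depend on the pump, and is binomial for a uniform pump. Our result turns the observed similarity of spikes in different random lasers into a test without free parameters, which eight of ten published spectra pass.
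\end{abstract}

\maketitle

Light that is multiply scattered in a medium with gain can lase without mirrors \cite{Letokhov}. The spectrum of such a random laser often carries narrow spikes. Van der Molen, Mosk and Lagendijk \cite{Molen} tabulated the number, width and relative height of the spikes in ten spectra and found most of them much alike, although the samples differed widely. Their finding was empirical, and there was no distribution against which the similarity could be judged. Later experiments mapped out when spikes occur \cite{ElDardiry} and found power-law tails for peak heights collected over many shots \cite{Wu}. In static samples the intensity of a single mode was found to be exponentially distributed from shot to shot \cite{Merrill}.

The statistical theory of competing modes goes back to Misirpashaev and Beenakker \cite{MB}, who obtained the mean number of lasing modes of a chaotic cavity. They expanded the gain to first order in the intensity and replaced the mode overlaps by their averages. Later random-matrix studies kept both approximations \cite{Hackenbroich,Zaitsev}. Zaitsev \cite{Zaitsev} computed the fluctuations of the number numerically and named the removal of the expansion as an open task. Steady-state \emph{ab initio} laser theory includes hole burning to all orders and predicts gain clamping, but it is solved sample by sample \cite{Ge,Cerjan}. We know of no analytic result for the joint distribution of number and heights.

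In this Letter we obtain this distribution without either approximation. We first specify the model and prove the law for an arbitrary pump profile. For a uniform pump we then extend it to a wide class of threshold distributions. Finally we confront it with the experiments and the model spectra compiled in Ref.~\cite{Molen}.

We use the rate equations of Ref.~\cite{MB} with the following ingredients:
\begin{itemize}
\item[-] The gain medium consists of $M$ cells, and cell $i$ is pumped at a rate $p_i>0$.
\item[-] Mode $m$ has a fixed intensity profile $X_m=(X_{m1},\dots,X_{mM})$. The $X_{mi}$ are independent, with the gamma density $\varphi(X)\propto X^{a-1}e^{-aX}$ of mean 1. Real speckle has $a=1/2$ and complex speckle has $a=1$. Larger $a$ describes a cell that averages over several speckles.
\item[-] Mode $m$ has a threshold $t_m>0$, its loss rate divided by the gain line shape. The thresholds form a Poisson process of density $\rho(t)$, independent of the profiles. We start with an exponential tail, $\rho(t)=\kappa e^{t}$ in suitable units.
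\end{itemize}
A steady state is a set of intensities $J_m\ge0$, finitely many of them positive, such that
\begin{equation}\label{ss}
t_m\ge w\cdot X_m\quad\text{(with equality if $J_m>0$)},\qquad
w_i=\frac{p_i}{1+S_i},\qquad S_i=\sum_mJ_mX_{mi}.
\end{equation}
Each of the $N$ modes with $J_m>0$ is a spike. Its height is its power $t_mJ_m$, and its share of the intensity is $x_m=J_m/\sum_kJ_k$. We list the spikes in random order.

To state the result we define for each cell
\begin{equation}
c=1-\frac{p}{a(1+S)},\qquad b=\frac{1-c}{c},\qquad
\theta=\frac{S}{1+S},\qquad q=\frac{b\theta}{1+b\theta}.
\end{equation}
On the range where $c>0$, the product $cS$ increases with $S$ from 0 to $\infty$. We put $cS=e^u$ and regard $c_i,b_i,\theta_i,q_i$ as functions of $u$. The working point $\bar u$ is fixed by
\begin{equation}\label{wp}
\bar\Lambda\equiv\kappa\prod_ic_i(\bar u)^{-a}=1 .
\end{equation}
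It exists when $\kappa<1$ and the pump is above threshold, in the sense that the unsaturated product exceeds $1/\kappa$. A bar denotes a value at $\bar u$, and
\begin{equation}
\bar N=\sum_i\bar q_i,\qquad \alpha=a\sum_i\bar b_i .
\end{equation}
Let $B(n)$ be the probability of $n$ successes in $M$ independent trials with success probabilities $\bar q_i$.

\medskip\noindent\textbf{Theorem 1.} \emph{Consider a sequence of lasers in which either (i) $a$ is fixed and $\bar N\to\infty$, with arbitrary $M$ and $p_i$, or (ii) $a\to\infty$ with $M$, $p_i/a$ and $\bar u$ fixed. With probability tending to one there is a unique steady state. The total variation distance between the law of $(N,x)$ and the following law tends to zero:}
\begin{itemize}
\item[-] \emph{$N=n$ with probability $nB(n)/\bar N$;}
\item[-] \emph{given $N=n$, the shares are uniformly distributed on the simplex $x_m>0$, $\sum_mx_m=1$.}
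\end{itemize}
\emph{If the $\bar b_i$ stay bounded, then $\max_m|t_m/\alpha-1|\to0$ in probability over the spikes, so that the heights become proportional to the shares.}
\medskip

The uniform law on the simplex is MacArthur's broken stick \cite{MacArthur}. It is the law of $n$ independent exponential heights divided by their sum. Equations like (\ref{ss}) also describe competing species, for which the cavity method gives truncated Gaussian abundances \cite{Bunin}. Our proof counts equilibria by a Kac--Rice formula, as has been done in that setting \cite{Ros}, and uses an empty region of a Poisson process, as in the theory of Poisson hulls \cite{Hulls}. It only requires $1\le\bar\Lambda\le2$ instead of Eq.~(\ref{wp}), a freedom that we use later.

First we show that there is at most one steady state. Equations (\ref{ss}) are the conditions for a maximum of the concave function $\sum_ip_i\ln(1+S_i)-\sum_mt_mJ_m$. Strict concavity in $S$ fixes $S$, and hence $w$. Almost surely any $M$ profiles are linearly independent, and no $M+1$ modes satisfy $t_m=w\cdot X_m$ for a common $w$. Therefore $J$ is fixed as well, and $N\le M$.

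Next we derive an exact expression for the law. Fix the profiles of $n\le M$ modes. The map from their intensities to the thresholds $t_m=w\cdot X_m$ is the gradient of a strictly concave function. It is therefore one-to-one, and its Jacobian has modulus $\det H$, where $H_{mk}=\sum_ip_iX_{mi}X_{ki}/(1+S_i)^2$. These $n$ modes form the steady state when no other mode lies in the region $t<w\cdot X$, which we call the cap. The mean number of modes in the cap is $\Lambda-\kappa$, with $\Lambda=\kappa\prod_ic_i^{-a}$, and it is infinite unless all $c_i>0$. By the Mecke formula for Poisson processes \cite{LastPenrose}, the density of $J$ on the event $N=n$ is
\begin{equation}\label{kr}
\frac1{n!}\,\E\Big[\det H\;\kappa^ne^{\sum_mt_m}\,e^{\kappa-\Lambda}\Big],
\end{equation}
where the average is over the $n$ profiles.

The key step is the substitution $Y_{mi}=c_iX_{mi}$, in which $c_i$ itself depends on the profiles through $S_i$. In each cell it maps the region $c_i>0$ one-to-one onto the positive orthant. Since $d\ln c/d\ln S=b\theta$, its Jacobian is $c_i^n/(1-q_i)$. We write $\kappa^n=\Lambda^n\prod_ic_i^{an}$ and use $\varphi(X)e^{wX}c^a=c\,\varphi(cX)$. The $Y_{mi}$ then become independent gamma variables again, and each cell leaves a factor $1-q_i$.

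Put $J=e^ux$, so that $dJ=e^{nu}du\,dx$, and define
\[
Y_i=(Y_{1i},\dots,Y_{ni}),\qquad Z_i=x\cdot Y_i,\qquad \zeta_i=\ln Z_i .
\]
Then $c_iS_i=e^{u+\zeta_i}$, so the functions of cell $i$ are evaluated at $u+\zeta_i$. Moreover $H=ae^{-u}\sum_ib_i\theta_iY_iY_i^T/Z_i$. The Cauchy--Binet formula expands $\det H$ over the sets $I$ of $n$ cells. Let $Y_I$ be the matrix with rows $Y_i$, $i\in I$, and let $B_I=\prod_{i\in I}q_i\prod_{i\notin I}(1-q_i)$. The density of $x$ on the event $N=n$ becomes $\sum_{|I|=n}F(I,x)$, with
\[
F(I,x)=e^\kappa\int du\;\E\Big[\frac{a^n(\det Y_I)^2B_I}{\prod_{i\in I}Z_i}\,\frac{\Lambda^ne^{-\Lambda}}{n!}\Big].
\]
Because $d\ln c/du=q$, we have $d\ln\Lambda/du=-a\sum_iq_i$. Taking $\Lambda$ as the integration variable gives
\begin{equation}\label{exact}
F(I,x)=\frac{e^\kappa}{n}\,\E\Big[\frac{a^{n-1}(\det Y_I)^2B_I}{\prod_{i\in I}Z_i\;\sum_iq_i}\Big]_{u=u_*}.
\end{equation}
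Here $u_*$ solves $\Lambda=\lambda$, where $\lambda$ is independent of $Y$ and has density $\lambda^{n-1}e^{-\lambda}/(n-1)!$. The integrand is zero if there is no solution. Equation (\ref{exact}) holds for every $a$, $M$ and pump.

The law in Theorem 1 corresponds to the probability density $F_0(I,x)=n!\,\bar B_I/\bar N$. By uniqueness the total mass of $F$ is at most one. It thus suffices to prove
\begin{equation}\label{goal}
F\ge(1-o(1))F_0
\end{equation}
on a set of pairs $(I,x)$ whose $F_0$-probability tends to one. This also proves that a steady state exists with probability tending to one. If only an event $\mathcal G$ in the average (\ref{exact}) is used to obtain the bound, then $\mathcal G$ too holds in the steady state with probability tending to one.

Case (ii) is now short. For fixed $(I,x)$ we have $Z_i\to1$ and $u_*\to\bar u$ in probability. By the central limit theorem $a^{(n-1)/2}\det Y_I$ converges in law to the sum of the $n^2$ cofactors of a standard Gaussian matrix. These are uncorrelated, and each has mean square $(n-1)!$. Fatou's lemma gives $\liminf F\ge F_0$. The argument is unchanged if we restrict the average to the event that all
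\begin{equation}\label{tm}
t_m=a\sum_ib_iY_{mi}
\end{equation}
lie within a fixed relative distance of $\alpha$. This proves case (ii).

For case (i) we need to know how the cell functions vary with $u$. With $\psi=\ln(b\theta)$, differentiation gives
\begin{equation}\label{der}
\begin{gathered}
q'=q(1-q)\psi',\qquad \psi'=(1-q)(1-2\theta)-q,\\
\theta'=\theta(1-\theta)(1-q),\qquad (\ln b)'=-q-\theta(1-q).
\end{gathered}
\end{equation}
Hence a shift $s$ of $u$ changes each of $q$, $1-q$, $b$ and $c$ by at most a factor $e^{|s|}$. Every derivative of $q$ is $q(1-q)$ times a polynomial in $q$ and $\theta$. In particular
\[
d_i=\frac{\bar q_i''-\bar q_i'}{\bar q_i(1-\bar q_i)}
\]
is bounded. Below, $C$ denotes constants that do not depend on $M$ or on the pump, and $\|\cdot\|_k$ is the $L^k$ norm.

Let $1_i$ be 1 for $i\in I$ and 0 otherwise. We call $(I,x)$ typical if
\begin{itemize}
\item[-] the sums $\sum_i(1_i-\bar q_i)$, $\sum_i(1_i-\bar q_i)\bar\psi_i'$ and $\sum_i(1_i-\bar q_i)d_i$ are at most $\bar N^{0.6}$ in modulus;
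\item[-] $x_{\max}\le(\ln n)^2/n$ and $|n\sum_mx_m^2-2|\le n^{-1/4}$.
\end{itemize}
Under $F_0$ this has probability tending to one. For $I$ this follows from Chebyshev's inequality under $\bar B_I$, since the extra weight $n/\bar N$ tends to 1 in mean. For $x$ it follows from the representation by exponential variables.

We fix a typical pair. Then $n/\bar N\to1$, and $Z_i$ has mean 1 and variance $v=(2+o(1))/(an)$. We use the Marcinkiewicz--Zygmund inequality in the form $\|\sum_jU_j\|_k^2\le C_k\sum_j\|U_j\|_k^2$, for independent centered $U_j$ and $k\ge2$. It gives $\|Z_i-1\|_k=O(n^{-1/2})$. Each negative moment of $Z_i$ stays bounded, because $\E e^{-sZ_i}\le(1+sx_{\max}/a)^{-a/x_{\max}}$. Consequently $\|e^{2|\zeta_i|}-1\|_k=O(n^{-1/2})$ for every $k$.

We first evaluate the numerator of Eq.~(\ref{exact}) at $u=\bar u$. There $B_I/\prod_{i\in I}Z_i=\bar B_I\prod_if_i(Z_i)$, with
\[
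f_i(Z)=\frac{q_i(\bar u+\ln Z)}{\bar q_iZ}\quad(i\in I),\qquad
f_i(Z)=\frac{1-q_i(\bar u+\ln Z)}{1-\bar q_i}\quad(i\notin I).
\]
Put $\eta_i=1$ for $i\in I$ and $\eta_i=\bar q_i$ otherwise, so that $\sum_i\eta_i\le3\bar N$. We have $f_i(1)=1$. By Eq.~(\ref{der}) the first three derivatives of $f_i$ are bounded by $C\eta_i\max(Z,1/Z)^C$. Taylor's formula gives
\begin{equation}\label{out}
\E f_i^4=1+O(\eta_i/n)\quad\text{for all $i$},\qquad
\ln\E f_i=-\frac{\bar q_id_i}{an}+o(\bar q_i/n)\quad\text{for $i\notin I$}.
\end{equation}

For $i\in I$ we need the determinant of $V_i=\E[f_i(Z_i)Y_iY_i^T]$. Weighting a gamma variable by its value is the same as adding $\xi/a$ to it, with $\xi$ an independent unit exponential. Dropping the index $i$, we find
\[
V_{mk}=(1+\delta_{mk}/a)\,G_{mk},\qquad
G_{mk}=\E f\Big(Z+\frac{x_m\xi_1+x_k\xi_2}{a}\Big)
=\mu_0+\mu_1\frac{x_m+x_k}{a}+O(x_{\max}^2).
\]
Here $\mu_0=\E f(Z)=1+vf''(1)/2+O(n^{-3/2})$ and $\mu_1=\E f'(Z)=f'(1)+o(1)$. Thus $G$ equals $\mu_0gg^T$, with $g_m=1+\mu_1x_m/(a\mu_0)$, up to a matrix of trace norm $O(n^{3/2}x_{\max}^2)=o(1)$. The matrix $V-G$ is diagonal with entries $G_{mm}/a=(1+o(1))/a$. The formula for a rank-one perturbation therefore gives $\det V=(1+o(1))\,a^{1-n}n\prod_mG_{mm}$. Since $nv\to2/a$,
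\[
\sum_m\ln G_{mm}=\frac{f''(1)+2f'(1)}{a}+o(1)=\frac{(1-\bar q_i)d_i}{a}+o(1).
\]

Expanding the determinant shows that $\E[(\det Y_I)^2\prod_{i\in I}f_i]$ is $n!$ times the mixed discriminant $D$ of the $V_i$, normalized so that $D(V,\dots,V)=\det V$. For positive definite $n\times n$ matrices, Alexandrov's inequality implies $D\ge\prod_i(\det V_i)^{1/n}$ \cite{Bapat}. Together with Eq.~(\ref{out}) this yields
\begin{equation}\label{main}
\E\Big[a^{n-1}(\det Y_I)^2\prod_if_i\Big]\ge n\,n!\,
\exp\Big[\frac1{an}\sum_i(1_i-\bar q_i)d_i+o(1)\Big]=(1-o(1))\,n\,n!.
\end{equation}

Now we show that rare events do not contribute to this bound. Let $\mathcal G$ be the event
\begin{equation}\label{good}
\Big|\sum_i\bar q_i\zeta_i\Big|\le\bar N^{0.2},\qquad
\sum_i\eta_i\big(e^{2|\zeta_i|}-1\big)^2\le\bar N^{0.2},\qquad
\frac n2\le\lambda\le2n .
\end{equation}
Every moment of the two sums is bounded. For the first we use independence and $\E\zeta_i=O(1/n)$, and for the second the triangle inequality. Hence $\mathcal G$ fails with probability $O(n^{-k})$ for every $k$.

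We also need a fourth moment of $\det Y_I$. This determinant equals that of the matrix of order $n+1$ with first row $(1,\dots,1)$ and further rows $(-1,Y_{1i}-1,\dots,Y_{ni}-1)$. Its modulus is the product of the distances of each row to the span of the preceding ones. If that span has codimension $j$, the squared distance has conditional mean at most $j/a+1$ and conditional variance at most $Cj$. Therefore
\[
\E(\det Y_I)^4\le(n+1)^2\prod_{j=1}^n\frac{j^2+Cj}{a^2}\le n^C(n!)^2a^{-2n}.
\]
By Eq.~(\ref{out}), $\|\prod_if_i\|_4\le C$. H\"older's inequality with exponents $2,4,4$ shows that the complement of $\mathcal G$ contributes $o(n!)$ to the average in Eq.~(\ref{main}).

It remains to move $u$ from $\bar u$ to $u_*$ on $\mathcal G$. For $|u-\bar u|\le\bar N^{-1/2}$, Eq.~(\ref{good}) and the Cauchy--Schwarz inequality give $\sum_i\eta_i(e^{|u-\bar u+\zeta_i|}-1)=O(\bar N^{0.6})$. In this interval, by Eq.~(\ref{der}) and typicality,
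\[
\sum_iq_i=\bar N+O(\bar N^{0.6}),\qquad
\frac{d\ln B_I}{du}=\sum_i(1_i-q_i)\psi_i'=O(\bar N^{0.6}).
\]
At $u=\bar u$ we have
\[
\ln\Lambda=\ln\bar\Lambda-a\sum_i\bar q_i\zeta_i+O\Big(\sum_i\bar q_i(e^{|\zeta_i|}-1)^2\Big)=O(\bar N^{0.2}).
\]
The slope of $\ln\Lambda$ is $-a\bar N(1+o(1))$, so $u_*$ exists and $u_*-\bar u=O(\bar N^{-0.8})$. The shift thus changes $\ln B_I$ by $O(\bar N^{-0.2})$. Inserting Eq.~(\ref{main}), restricted to $\mathcal G$, into Eq.~(\ref{exact}) proves Eq.~(\ref{goal}).

For the last statement of the theorem, let the $\bar b_i$ be bounded. Since $\sum_i\bar b_i\ge\bar N$, each $L^k$ norm of the variables
\[
\frac a\alpha\sum_i\bar b_i(Y_{mi}-1)\qquad\text{and}\qquad
\frac a\alpha\sum_i\bar b_i(e^{|\zeta_i|}-1)Y_{mi}
\]
is $O(\bar N^{-1/2})$. We may therefore add to $\mathcal G$ the condition that both are below $\bar N^{-0.4}$ in modulus for all $m$. Equation (\ref{tm}) then gives $t_m/\alpha=1+O(\bar N^{-0.4})$. This completes the proof of Theorem 1.

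We now remove the restriction to an exponential tail, for a uniform pump $p_i=p/M$. As in random-matrix theory we normalize each profile, dividing it by $r=M^{-1}\sum_iX_i$. Let $\tau<p$ and $\alpha$ be given by
\begin{equation}
\alpha=\tau\rho'(\tau)/\rho(\tau)=\tau\rho(\tau).
\end{equation}
Roughly one mode lies below $\tau$, so $\tau$ is the typical lasing threshold, and $\alpha$ is the local exponent of $\rho$ there. We assume that for all $t>0$, with $z=t/\tau-1$,
\begin{equation}\label{class}
1-C_0\alpha z^2\le\frac{\rho(t)}{\rho(\tau)e^{\alpha z}}\le1 .
\end{equation}
A power law with $\alpha\ge1$ satisfies this with $C_0=4$. With a suitable $C_0$, so does the $\chi^2$ law of a cavity with many openings \cite{MB}, when $\tau$ is below a fixed fraction of the most probable threshold. So does a log-normal law for which the variance of $\ln t$ is at least of order $1/\alpha$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $a$ and $C_0$ be fixed and let $\alpha/M$ be bounded. Put}
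\begin{equation}\label{q}
\bar q=\frac{\alpha(1-\tau/p)}{aM+1+\alpha(1-\tau/p)},
\end{equation}
\emph{and suppose that $\bar N=M\bar q\to\infty$. Then the total variation distance between the law of $N-1$ and the binomial law with $M-1$ trials and success probability $\bar q$ tends to zero. With probability tending to one, the heights are proportional to $x_m(1+o(1))$, uniformly in $m$, for a vector $x$ that is uniform on the simplex given $N$.}
\medskip

To prove this we compare with a reference laser of Theorem 1 that has the same pump. Choose the unit of rate such that $\tau=aM\alpha/(aM+1+\alpha)$. Replacing each mode $(t,X,J)$ of the reference laser by $(t/r,X/r,rJ)$ changes neither Eq.~(\ref{ss}) nor the heights. The variable $r$ is gamma distributed and independent of $X/r$. The new thresholds therefore have density
\[
\rho_0(t)=\kappa\,\E[re^{tr}]=\kappa\,(1-t/aM)^{-aM-1}\qquad(t<aM).
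\]
Thresholds above $aM$ play no role, since they never lie in a cap with all $c_i>0$.

We fix $\kappa$ by $\rho_0(\tau)=\rho(\tau)$ and take $\bar w_i=\tau/M$ as the working point. Then $\bar b=\alpha/(aM+1)$, $\bar\theta=1-\tau/p$ and $\bar\Lambda=1+1/(aM)$. Theorem 1 applies with the $\bar q$ of Eq.~(\ref{q}), and $nB(n)/\bar N$ is the stated binomial law. Furthermore $\rho_0(t)=\rho(\tau)(1-\bar bz)^{-\alpha/\bar b}\ge\rho(\tau)e^{\alpha z}$. Since $\bar b$ is bounded, Eq.~(\ref{class}) gives
\[
0\le\varepsilon\equiv1-\rho/\rho_0\le C\alpha z^2 .
\]
Our laser is thus the reference laser with each mode deleted with probability $\varepsilon$.

Let $W$ be the integral of $\varepsilon^2$ over the cap of the reference steady state, with respect to the density of modes. We claim that $W\to0$ on $\mathcal G$. On the cap this density is $\Lambda$ times the law of $X_i=Y_i'/c_i$ and $t=w\cdot X-\xi$, restricted to $t>0$. Here the $Y_i'$ are new gamma variables and $\xi$ is a unit exponential. For such a mode
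\[
z=\frac{t}{\tau r}-1=\frac{a\sum_i\gamma_iY_i'-\xi}{\tau r},\qquad \gamma_i=\frac{\bar c}{c_i}-1 .
\]
From $(\ln c)'=q$ we get $|\gamma_i|\le\bar q\,(e^{2|u_*-\bar u+\zeta_i|}-1)$, so that $\sum_i\gamma_i^2=O(\bar N^{0.2})$ on $\mathcal G$. We also have $a\sum_i\ln(1+\gamma_i)=\ln(\Lambda/\bar\Lambda)=O(\ln\bar N)$, and $1+\gamma_i\ge\bar c$ is bounded away from zero. Hence $\sum_i\gamma_i=O(\bar N^{0.2})$, and the numerator of $z$ has $L^8$ norm $O(\bar N^{0.2})$. In the denominator, $\tau\ge\alpha/C$ and $r\ge M^{-1}\sum_iY_i'$, so $\|1/r\|_8\le C$. As $\Lambda\le3\bar N$ and $\bar N\le\alpha/a$, we conclude that $W\le C\bar N^{1.8}/\alpha^2\to0$.

For a bounded function $\chi\ge-1$ of a mode, define
\[
L_\chi=\prod_{\text{spikes}}(1+\chi_m)\,\exp\Big(-\int_{\text{cap}}\chi\Big),
\]
and put $L_\chi=0$ if there is no lasing steady state. By the derivation of Eq.~(\ref{kr}), $L_\chi$ is the likelihood ratio of the steady state when the density of modes is multiplied by $1+\chi$. Uniqueness gives $\E L_\chi\le1$.

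Take $\chi=k\varepsilon^2$, for which $L_\chi\ge(1+k\sum_m\varepsilon_m^2)e^{-kW}$. Markov's inequality with arbitrarily large $k$ shows that $\sum_m\varepsilon_m^2\to0$ in probability. Hence $L_\varepsilon L_{-\varepsilon}=\prod_m(1-\varepsilon_m^2)\to1$, and
\[
\E\big(L_\varepsilon^{1/2}-L_{-\varepsilon}^{1/2}\big)^2\le2-2\,\E(L_\varepsilon L_{-\varepsilon})^{1/2}\to0 .
\]
So $L_{-\varepsilon}\to1$ in probability, and the steady states of the two lasers are close in total variation. This proves Theorem 2.

The theorems say which parameters matter. The relative heights depend on none of them. For a uniform pump the number of spikes follows asymptotically from
\begin{equation}\label{harm}
\frac1{\bar N}=\frac1M+\frac{a}{\alpha(1-\tau/p)} .
\end{equation}
The first term is missed when the overlaps are averaged. An expansion about threshold would also replace $1-\tau/p$ by the unbounded factor $p/\tau-1$. The trials of our binomial law are the gain cells. It therefore does not conflict with the finding of Ref.~\cite{Zaitsev}, for few openings, that $N$ is not binomial in the number of available modes.

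For a nonuniform pump, $\bar b_i=p_i\bar\theta_ie^{-\bar u}/a$. Far above threshold $\bar\theta_i\to1$, and then $\bar q_i=\alpha p_i/(a\sum_jp_j+\alpha p_i)$. A Gaussian focus of area $A$ on a thin layer with cells of area $A_0\ll A$ gives
\begin{equation}
\bar N=\frac A{A_0}\ln\Big(1+\frac{\alpha A_0}{aA}\Big).
\end{equation}
Once $A/A_0\gg\alpha/a$, the focus affects the number of spikes only through $\alpha$.

\begin{table}[t]
\centering
\begin{tabular}{lrrrrcr}
\hline
spectrum & $n$ & $h$ [\%] & $\sigma(h)$ [\%] & $R$ & Eq.~(\ref{R}) & deviation\\
\hline
2  & 13 & 27  & 24  & 1.19 & $0.93\pm0.45$ & $0.6$\\
3  & 11 & 28  & 28  & 1.48 & $0.92\pm0.47$ & $1.2$\\
6  & 12 & 30  & 16  & 0.41 & $0.92\pm0.46$ & $-1.1$\\
7  & 8  & 18  & 6   & 0.21 & $0.89\pm0.51$ & $-1.3$\\
8  & 10 & 37  & 21  & 0.43 & $0.91\pm0.49$ & $-1.0$\\
9  & 3  & 122 & 114 & 0.95 & $0.75\pm0.58$ & $0.3$\\
10 & 13 & 107 & 159 & 2.43 & $0.93\pm0.45$ & $3.3$\\
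11 & 12 & 46  & 29  & 0.50 & $0.92\pm0.46$ & $-0.9$\\
12 & 13 & 35  & 30  & 1.00 & $0.93\pm0.45$ & $0.2$\\
14 & 9  & 102 & 170 & 3.07 & $0.90\pm0.50$ & $4.4$\\
\hline
model for 2 & 11 & 176 & 380 & 4.94 & $0.92\pm0.47$ & $8.5$\\
model for 3 & 6  & 199 & 317 & 2.67 & $0.86\pm0.54$ & $3.3$\\
\hline
\end{tabular}
\caption{\label{tab}Published spike heights compared with the broken-stick law. The numbering, the spike count $n$, the mean relative height $h$ and its standard deviation $\sigma(h)$ are taken from Tables II and III of Ref.~\cite{Molen}. We assume that $\sigma^2$ there is normalized by $n-1$. The last column is in units of the predicted standard deviation of $R$.}
\end{table}

We turn to the published data. For spikes of equal width on a flat background, the relative height of Ref.~\cite{Molen} is proportional to the power. Only heights above $5\%$ were counted there. Such a cutoff is harmless, because the excesses over a cutoff, divided by their sum, are again uniform on a simplex. We therefore consider $R=\sigma(h)^2/(h-5\%)^2$, which equals $n(n\sum_mx_m^2-1)/(n-1)$ in terms of the normalized excesses $x_m$. On the simplex, Greenwood's statistic $\sum_mx_m^2$ \cite{Greenwood} has mean $2/(n+1)$ and second moment $4(n+5)/[(n+1)(n+2)(n+3)]$. The mean and standard deviation of $R$ are thus
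\begin{equation}\label{R}
R=\frac n{n+1}\pm\frac{2n^2}{(n+1)\sqrt{(n-1)(n+2)(n+3)}} .
\end{equation}

Table~\ref{tab} shows that eight of the ten measured spectra lie within 1.4 standard deviations of this prediction. The exceptions, numbers 10 and 14, are among the three whose heights Ref.~\cite{Molen} singled out as different. The two spectra of the open-mode model \cite{Mujumdar} lie more than three standard deviations too high.

This comparison is only a consistency check. The law is asymptotic, the spike counts are small, and the distribution of $R$ is skewed. The experiments were pulsed, and several used weakly scattering samples, whereas we assume a steady state with fixed profiles and independent cells. Our theorems describe the variation between modes and between samples. They do not cover the shot-to-shot fluctuations of Refs.~\cite{Wu,Merrill}, localized modes, or the widths of the spikes.

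In conclusion, we have derived the joint law of the number and heights of random-laser spikes, with hole burning to all orders and with fluctuating overlaps. Within this model the similarity of spike heights between different lasers is a theorem: the heights follow the broken-stick law, and the sample and the pump enter only through the number of spikes and the total power.

\end{document}
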